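\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ol}{\overline}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}

\title[A short proof of a restricted type estimate]{A short proof of the restricted type estimate for the Bergman projection on monomial polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted restricted type estimate of Chakrabarti and Huo for the positive Bergman operator of a monomial polyhedron. The proof rests on the almost monotonicity of the absolute Bergman kernel of the polydisc along radii, together with Harris's correlation inequality. The logarithmic weight has to be normalized as $1-\log w$: we show that the estimate is false with the original normalization $-\log w$ whenever the logarithm is present. We also find the optimal power of the logarithm on each monomial polyhedron.
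\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bergman projection on monomial polyhedra}
Let $\Omega\subset\cx^n$ be a bounded domain, with Bergman space $A^2(\Omega)$ and Bergman kernel $K_\Omega$. The \emph{Bergman projection} and the \emph{positive Bergman operator} are
\[
P_\Omega f(z)=\int_\Omega K_\Omega(z,\zeta)f(\zeta)\,dV(\zeta),\qquad
P^+_\Omega f(z)=\int_\Omega \abs{K_\Omega(z,\zeta)}f(\zeta)\,dV(\zeta),
\]
where $dV$ is Lebesgue measure. On the polydisc $\D^n$ both are bounded in $L^p$ for $1<p<\infty$. On singular domains the range can be smaller. For the Hartogs triangle $\{\abs{z_1}<\abs{z_2}<1\}$ it is $\frac43<p<4$ (see \cite{CZ16}, and \cite{EM17} for generalizations). These triangles are examples of \emph{monomial polyhedra}, the bounded domains of the form
\[
\Uu=\Big\{z\in\cx^n:\ \prod_{k=1}^n\abs{z_k}^{B_{jk}}<1\ \text{ for } 1\le j\le n\Big\},\qquad B\in\Z^{n\times n},\quad n\geq 2.
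\]
Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM22} proved that if $\Uu$ is \emph{nontrivial}, that is, $\Uu\neq\D^n$, then $P_\Uu$ is bounded in $L^p$ exactly on an open interval $(p_*,q_*)$ whose endpoints are finite conjugate exponents.

\subsection{Estimates at the endpoints}
An operator $T$ is of \emph{restricted type} $(p,p)$ if $\norm{T1_E}_{L^p}\le C\norm{1_E}_{L^p}$ for all measurable sets $E$. It is of \emph{restricted weak type} $(p,p)$ if this holds with $L^{p,\infty}$ on the left. The two sides may carry different weights.

Weak type $(q_*,q_*)$ estimates are known for the Hartogs triangle and for several larger classes of monomial polyhedra (see \cite{HW20,CK23,TTZ24}). Chakrabarti and Huo \cite{CH25} took the dual point of view. They obtained a restricted type $(p_*,p_*)$ estimate with a logarithmic weight on every nontrivial monomial polyhedron, and gave an example in which the weight cannot be removed. Our purpose is to give a short proof of their estimate. All references to \cite{CH25} are to its arXiv version. Related questions for simply connected planar domains, where the Jacobians involved have no zeros, are treated by dyadic methods in \cite{GSSW26}.

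\subsection{Main results}
Fix a nontrivial monomial polyhedron $\Uu$. The matrix $B$ is invertible and $B^{-1}$ has nonnegative entries \cite[Proposition~3.2]{BCEM22}. Multiply each column of $B^{-1}$ by a positive number so that its entries become integers with greatest common divisor $1$, and call the resulting matrix $A$. Thus $BA$ is diagonal with positive diagonal entries. With $\one=(1,\dots,1)$, put
\[
\alpha=\one A-\one,\qquad a=\max_j\alpha_j,\qquad m=\#\{j:\alpha_j=a\}.
\]
The $\alpha_j$ are nonnegative integers. They do not all vanish, since otherwise $A$ would be a permutation matrix and $\Uu=\D^n$. The endpoints are
\begin{equation}\label{eq-pq}
p_*=\frac{2a+2}{a+2},\qquad q_*=2+\frac2a .
\end{equation}
For $\beta\in\rl^n$ write $\rho_\beta(z)=\prod_j\abs{z_j}^{\beta_j}$, and set
\[
w=\rho_{\one-\one A^{-1}},\qquad L(s)=1-\log s\quad(0<s\le1).
\]
Off the coordinate hyperplanes we have $0<w<1$ on $\Uu$ (see Section~\ref{sec-cover}). To treat all exponents together, let
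\begin{equation}\label{eq-W}
W=L^{(m-1)(p_*-1)}\quad\text{if } p=p_*,\qquad\qquad W=1\quad\text{if } p>p_*.
\end{equation}

\begin{thm}[Chakrabarti--Huo]\label{thm-main}
Let $p_*\le p\le 2$. There is a constant $C$, depending only on $\Uu$ and $p$, such that for every measurable $E\subset\Uu$,
\begin{equation}\label{eq-main}
\int_\Uu (P^+_\Uu 1_E)^p\,w^{p-2}\,dV\le C\int_E W(w)\,dV .
\end{equation}
\end{thm}

The case $p=p_*$ is the main theorem of \cite{CH25} (Theorem~1.1 there), with one correction. The case $p>p_*$ contains their Proposition~1.5. The correction is that \cite{CH25} has $-\log w$ where we have $1-\log w$. For $m=1$ the two statements are identical. For $m>1$ the two weights are comparable on $\{w\le\frac12\}$, and \eqref{eq-main} is equivalent to the original inequality with the volume $\abs E$ added to the integral on the right. This change cannot be avoided.

\begin{prop}\label{prop-false}
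If $m>1$ and $p=p_*$, then \eqref{eq-main} is false when $W(w)$ is replaced by $(-\log w)^{(m-1)(p_*-1)}$, or by any other weight that tends to $0$ as $w\to1$.
\end{prop}

The slip in \cite{CH25} is one of normalization. In Case 2 of the proof of their Proposition~3.5, a function $-\log\rho_\beta$ is taken to be bounded away from zero on a set where $\rho_\beta$ can approach~$1$. With the corrected weight, the consequences drawn in \cite{CH25} all follow.

\begin{co}\label{cor}
\begin{enumerate}
\item Let $p=p_*$ and $d\mu=W(w)\,dV$. For measurable $f\geq0$ and $y>0$,
\[
\mu\{P^+_\Uu f>y\,W(w)\}\le \frac{C}{y^{q_*}}\int_\Uu f^{q_*}w^{\frac{2-p_*}{p_*-1}}\,dV.
\]
\item If $m=1$, then $P^+_\Uu$ and $P_\Uu$ are of restricted type $(p_*,p_*)$ and of weak type $(q_*,q_*)$.
\item For every $m$, both operators are bounded in $L^p(\Uu)$ for $p_*<p<q_*$.
\end{enumerate}
\end{co}

The negative result of \cite{CH25} also has a short proof, which yields a little more. Let $\Lambda$ be the set of those $\gamma\in\alpha+\Z^{1\times n}A$ whose entries are nonnegative, and put
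\[
m_\gamma=\#\{j:\alpha_j=a,\ \gamma_j=0\},\qquad m_0=\max_{\gamma\in\Lambda}m_\gamma\le m.
\]

\begin{thm}\label{thm-lower}
If $0\le\eta<(m_0-1)(p_*-1)$, then $P_\Uu$ is not of restricted weak type $(p_*,p_*)$ from $(\Uu,L(w)^\eta\,dV)$ to $(\Uu,dV)$.
\end{thm}

If $\abs{\det A}=1$, then $0\in\Lambda$ and $m_0=m$, so the power of the logarithm in Theorem~\ref{thm-main} is optimal. The domain $\{\abs{z_1z_3}<\abs{z_2}<\abs{z_1}<1\}$ has $\det A=1$ and $\alpha=(1,1,0)$. Taking $\eta=0$ for it recovers \cite[Theorem~1.4]{CH25}.

\subsection{The method}
We pass from $\Uu$ to the polydisc by Bell's transformation formula, as in \cite{CKY20,BCEM22,CH25}. The simplification is in the estimate on the polydisc. In \cite{CH25} the volume of $\{\rho_\alpha<s\}$ is computed by induction on the dimension, with three cases. A H\"older type inequality is then obtained from a double dyadic decomposition and a summation lemma. Finally the polydisc is cut into $2^n$ regions, and the inequality is applied to slices of each region, with two cases.

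We do not decompose the polydisc. For $g\geq0$, the function $P^+_{\D^n}g$ is comparable to a function that increases with each $\abs{z_j}$. By Harris's inequality \cite{Har60}, the superlevel sets of such a function are negatively correlated with the sets $\{\rho_\alpha\le s\}$. One integration over the levels then finishes the proof. The tools are classical, and what we add is their use in this problem.

Section~\ref{sec-dual} derives Corollary~\ref{cor} from Theorem~\ref{thm-main}. The proof of Theorem~\ref{thm-main} is contained in Sections~\ref{sec-poly} and~\ref{sec-cover}, which are independent of the other sections. Proposition~\ref{prop-false} and Theorem~\ref{thm-lower} are proved in Section~\ref{sec-lower}. In Section~\ref{sec-rem} we remark that Theorem~\ref{thm-lower} is sharp on every domain. We write $X\lesssim Y$ for $X\le CY$ with $C$ depending only on the domain and the exponents, and $X\approx Y$ for $X\lesssim Y\lesssim X$.

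\section{Consequences by duality and interpolation}\label{sec-dual}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $p_*\le p\le2$, let $q$ be the conjugate exponent, and let $d\mu=W(w)\,dV$. This measure is finite, because $\log w$ is a linear combination of the $\log\abs{z_j}$. Put $E=\{P^+_\Uu f>y\,W(w)\}$. The symmetry of $\abs{K_\Uu}$, H\"older's inequality and \eqref{eq-main} give
\[
y\,\mu(E)\le\int_E P^+_\Uu f\,dV=\int_\Uu f\,P^+_\Uu1_E\,dV\lesssim\Big(\int_\Uu f^q\,w^{\frac{2-p}{p-1}}\,dV\Big)^{1/q}\mu(E)^{1/p}.
\]
For $p=p_*$ this is (1). Whenever $W=1$, this inequality and \eqref{eq-main} show that $P^+_\Uu$ is of weak type $(q,q)$ and of restricted type $(p,p)$, since $w\le1$. As $\abs{P_\Uu f}\le P_\Uu^+\abs f$, we obtain (2). By the theorem of Stein and Weiss \cite{SW59}, a linear operator of restricted weak type at two exponents is of strong type strictly between them. Letting $p$ decrease to $p_*$ gives (3).
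\end{proof}

\section{The inequality on the polydisc}\label{sec-poly}

\subsection{Statement}
In this section $\alpha$ may be any nonzero tuple of nonnegative real numbers. Its largest entry is $a$, attained $m$ times, and $p_*,q_*,W$ are given by \eqref{eq-pq} and \eqref{eq-W}. We abbreviate $\rho=\rho_\alpha$, $P^+=P^+_{\D^n}$ and
\[
K(z,\zeta)=K_{\D^n}(z,\zeta)=\pi^{-n}\prod_{j=1}^n(1-z_j\ol{\zeta_j})^{-2}.
\]
Products such as $tz$ are taken coordinatewise. We use the classical fact that $P^+$ is bounded in $L^q(\D^n)$ for $1<q<\infty$. For $n=1$ this is in \cite{FR75}, and the general case follows by Fubini's theorem.

\begin{thm}\label{thm-poly}
Let $p_*\le p\le 2$. If $f$ is measurable and $0\le f\le\rho$ on $\D^n$, then
\[
\norm{P^+f}_{L^p(\D^n)}^p\lesssim\int_{\D^n}f\rho\, W(\rho)\,dV.
\]
\end{thm}

\subsection{A measure estimate}
\emph{Harris's inequality} \cite{Har60} says the following. Suppose that $\varphi,\psi$ are bounded Borel functions on $[0,1)^n$, with $\varphi$ nondecreasing and $\psi$ nonincreasing in each variable. Then for every product probability measure,
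\[
\int\varphi\psi\le\int\varphi\int\psi .
\]
For $n=1$ this is Chebyshev's inequality, obtained by integrating $(\varphi(x)-\varphi(y))(\psi(x)-\psi(y))\le0$ in $x$ and $y$. For $n>1$ one applies it to one variable at a time, since integrating out a variable preserves monotonicity in the others.

The case $G=\D^n$ of the next lemma corresponds to the upper bound in \cite[Lemma~3.2]{CH25}. We prove it by the familiar device of Chernoff and Rankin, bounding a cutoff by a well-chosen power.

\begin{lem}\label{lem-measure}
Let $G\subset\D^n$ be a Borel set such that $1_G(tz)\le1_G(z)$ for all $z\in\D^n$ and $t\in[0,1]^n$. Then for $0<s\le1$,
\[
\abs{G\cap\{\rho\le s\}}\lesssim s^{2/a}L(s)^{m-1}\abs G .
\]
\end{lem}

\begin{proof}
Under the probability measure $\nu=\pi^{-n}dV$, the moduli and arguments of $z_1,\dots,z_n$ are independent. Fix the arguments. Then $1_G$ is nondecreasing in each modulus, while $1_{\{\rho\le s\}}$ is nonincreasing in each modulus and does not depend on the arguments. Applying Harris's inequality and integrating over the arguments, we get
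\[
\nu(G\cap\{\rho\le s\})\le\nu(G)\,\nu\{\rho\le s\}.
\]
To bound the last factor, assume that $\alpha_1=a$, and let $\theta=1-1/L(s)\in[0,1)$. For fixed nonzero $z_2,\dots,z_n$, the $z_1$-section of $\{\rho\le s\}$ has normalized area $\min(1,x)\le x^\theta$, where $x=s^{2/a}\prod_{j\ge2}\abs{z_j}^{-2\alpha_j/a}$. The mean of $\abs{z}^{-2c}$ over $\D$ is $1/(1-c)$ for $c<1$, so
\[
\nu\{\rho\le s\}\le s^{2\theta/a}\prod_{j=2}^n\frac1{1-\theta\alpha_j/a}.
\]
Here $s^\theta\le es$. The $m-1$ factors with $\alpha_j=a$ are equal to $L(s)$, and each of the others is at most $a/(a-\alpha_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-poly}}
Let $q$ be conjugate to $p$. The weight $W$ is chosen so that
\begin{equation}\label{eq-choice}
s^{1+2/a}L(s)^{m-1}\lesssim\big(sW(s)\big)^{q-1},\qquad 0<s\le1.
\end{equation}
Indeed, for $p=p_*$ the two sides are equal, as $q_*-1=1+2/a$ and $(p_*-1)(q_*-1)=1$. For $p>p_*$ we have $q-1<1+2/a$, and the extra power of $s$ absorbs the logarithm.

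Given a nonnegative $g\in L^q(\D^n)$, the function $P^+g$ is continuous, and we set
\[
u(z)=\sup_{t\in[0,1]^n}P^+g(tz).
\]
Then $u$ is lower semicontinuous and $u(tz)\le u(z)$ for $t\in[0,1]^n$, so Lemma~\ref{lem-measure} applies to each set $\{u>y\}$. For $\abs x\le1$ and $0\le r\le1$ we have
\[
\abs{1-x}\le\abs{1-rx}+(1-r)\le2\abs{1-rx}.
\]
Hence $\abs{K(tz,\zeta)}\le4^n\abs{K(z,\zeta)}$. It follows that $P^+g\le u\le4^nP^+g$, and so $\norm u_q\lesssim\norm g_q$.

Put $\sigma=\rho\,W(\rho)$ and $M=\int f\sigma\,dV$. Since $\sigma$ is bounded and positive almost everywhere, we may assume $0<M<\infty$. From $0\le f\le\rho$ we have $fu\le f\sigma+\rho\max(u-\sigma,0)$. Therefore
\begin{equation}\label{eq-layer}
\int g\,P^+f\,dV=\int f\,P^+g\,dV\le\int fu\,dV\le M+\int_0^\infty\Big(\int_{\{\sigma<y<u\}}\rho\,dV\Big)\,dy .
\end{equation}
For $y>0$, let $s$ be the largest number in $(0,1]$ with $sW(s)\le y$. It exists because $sW(s)$ is continuous and tends to $0$ with $s$. On $\{\sigma<y\}$ we have $\rho\le s$. By Lemma~\ref{lem-measure} and \eqref{eq-choice},
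\[
\int_{\{\sigma<y<u\}}\rho\,dV\le s\abs{\{u>y\}\cap\{\rho\le s\}}\lesssim s^{1+2/a}L(s)^{m-1}\abs{\{u>y\}}\lesssim y^{q-1}\abs{\{u>y\}}.
\]
The integral of the last expression in $y$ is $\norm u_q^q/q$, so \eqref{eq-layer} gives
\[
\int g\,P^+f\,dV\lesssim M+\norm g_q^q .
\]
Taking the supremum over all $g\geq0$ with $\norm g_q^q=M$, we obtain $M^{1/q}\norm{P^+f}_p\lesssim M$. This is the assertion. \qed

\section{Proof of Theorem~\ref{thm-main}}\label{sec-cover}

\subsection{The monomial covering}
We return to $\alpha=\one A-\one$ and keep the abbreviations $\rho$, $K$, $P^+$. Let $\D^*$ and $\Uu^*$ be obtained from $\D$ and $\Uu$ by deleting the points with a zero coordinate. This removes null sets. It does not change the Bergman kernels, since square integrable holomorphic functions extend across hyperplanes.

Define $\phi_j(z)=\prod_kz_k^{A_{jk}}$ and $d=\abs{\det A}$. The map $\phi$ acts by the matrix $A$ on the vector $(\log\abs{z_k})\in\rl^n$ and on the vector $(\arg z_k)\in(\rl/2\pi\Z)^n$. It is therefore a homomorphism of $(\cx\setminus\{0\})^n$ onto itself, whose kernel $\Gamma$ is a subgroup of order $d$ of the unit torus. Since $BA$ is a positive diagonal matrix, $\phi^{-1}(\Uu^*)=(\D^*)^n$. Thus $\phi:(\D^*)^n\to\Uu^*$ is a $d$-sheeted covering with fibers $\Gamma z$.

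From $\partial\phi_j/\partial z_k=A_{jk}\phi_j/z_k$ we get $\det\phi'=\det A\cdot z^\alpha$. Consequently, for measurable $h\geq0$,
\begin{equation}\label{eq-cov}
\int_\Uu h\,dV=d\int_{\D^n}(h\circ\phi)\,\rho^2\,dV.
\end{equation}
Also $\rho_\beta\circ\phi=\rho_{\beta A}$, so that $w\circ\phi=\rho$.

Bell's formula \cite{Bel82} states that for a proper holomorphic map $\phi:\Omega_1\to\Omega_2$ of bounded domains in $\cx^n$, and a regular value $\xi$,
\[
\det\phi'(z)\,K_{\Omega_2}(\phi(z),\xi)=\sum_{\phi(\zeta)=\xi}K_{\Omega_1}(z,\zeta)\big/\,\ol{\det\phi'(\zeta)}.
\]
For our covering it reads
\begin{equation}\label{eq-bell}
d^2\,z^\alpha\,\ol{\zeta^\alpha}\,K_\Uu(\phi(z),\phi(\zeta))=\sum_{\tau\in\Gamma}\tau^\alpha K(z,\tau\zeta),\qquad z,\zeta\in(\D^*)^n.
\end{equation}

\subsection{Completion of the proof}
Let $E\subset\Uu$ be measurable and let $F=\phi^{-1}(E\cap\Uu^*)$. Both $F$ and $\rho$ are invariant under $\Gamma$, so \eqref{eq-cov} and \eqref{eq-bell} give
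\begin{align*}
\rho(z)\,(P^+_\Uu1_E)(\phi(z))&=d\int_F\rho(z)\abs{K_\Uu(\phi(z),\phi(\zeta))}\rho(\zeta)^2\,dV(\zeta)\\
&\le\frac1d\sum_{\tau\in\Gamma}\int_F\abs{K(z,\tau\zeta)}\rho(\zeta)\,dV(\zeta)=P^+(\rho1_F)(z).
\end{align*}
By \eqref{eq-cov} and Theorem~\ref{thm-poly} with $f=\rho1_F$,
\[
\int_\Uu(P^+_\Uu1_E)^p\,w^{p-2}\,dV\le d\norm{P^+(\rho1_F)}_p^p\lesssim d\int_F\rho^2\,W(\rho)\,dV=\int_EW(w)\,dV .
\]
This proves Theorem~\ref{thm-main}. \qed

\section{Proofs of Proposition~\ref{prop-false} and Theorem~\ref{thm-lower}}\label{sec-lower}

\subsection{Proof of Proposition~\ref{prop-false}}
For small $\epsilon>0$, let
\[
Q=\{z:\abs{z_j-(1-2\epsilon)}<\epsilon\text{ for all }j\},\qquad E=\phi(Q).
\]
Then $\abs E\gtrsim\epsilon^{2n}$ by \eqref{eq-cov}, and $1-w\lesssim\epsilon$ on $E$. Let $z,\zeta\in Q$. Since $\abs{1-z_j\ol{\zeta_j}}\le6\epsilon$, the term $\tau=\one$ in \eqref{eq-bell} has modulus $\gtrsim\epsilon^{-2n}$. In any other term, all the factors $\abs{1-z_j\ol{\tau_j\zeta_j}}$ are at least $\epsilon$, and one with $\tau_j\ne1$ is $\gtrsim1$. Such a term is $O(\epsilon^{2-2n})$. Hence $\abs{K_\Uu}\gtrsim\epsilon^{-2n}$ on $E\times E$, and $P^+_\Uu1_E\gtrsim1$ on $E$.

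The left side of \eqref{eq-main} is therefore $\gtrsim\abs E$. On the other hand, a weight that tends to $0$ as $w\to1$ has integral $o(\abs E)$ over $E$ as $\epsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm-lower}}
We test against a truncated monomial, an idea used for strong type estimates in \cite{CZ16}. Write $p=p_*$, $k=m_0$ and $d\mu=L(w)^\eta dV$. Choose $\gamma=\alpha+\beta A\in\Lambda$ with $m_\gamma=k$, and number the coordinates on the polydisc so that $\alpha_j=a$ and $\gamma_j=0$ for $j\le k$. The Laurent monomial $h(\xi)=\xi^\beta$ satisfies $\rho\abs{h\circ\phi}=\rho_\gamma$, so $h\in A^2(\Uu)$ by \eqref{eq-cov}.

Let $D\subset\Uu^*$ be a compact Reinhardt set of positive measure. The square integrable Laurent monomials form an orthogonal basis of $A^2(\Uu)$, and $1_Dh$ is orthogonal to all of them but $h$. So $P_\Uu(1_Dh)=ch$ with $c>0$.

Suppose that the restricted weak type estimate holds. Since $1_Dh$ is bounded and $\Uu$ has finite volume, every measurable $E\subset\Uu$ satisfies
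\[
c\,\Big|\int_Eh\,dV\Big|=\abs{\langle 1_Dh,P_\Uu1_E\rangle}\lesssim\norm{P_\Uu1_E}_{L^1}\lesssim\norm{P_\Uu1_E}_{L^{p,\infty}}\lesssim\mu(E)^{1/p}.
\]
Splitting $E$ according to the quadrant in which $h$ lies, we get $\int_E\abs h\,dV\lesssim\mu(E)^{1/p}$. For $0<s<\frac14$, apply this to $E=\phi(F)$, where $F$ is the $\Gamma$-invariant set
\[
F=\{z\in\D^n:\ s<\abs{z_1\cdots z_k}<2s,\ \ \abs{z_j}>\tfrac12\text{ for }j>k\}.
\]
On $F$ we have $\rho\approx s^a$ and $\rho_\gamma\approx1$, so \eqref{eq-cov} turns the inequality into
\[
(s^a\abs F)^p\lesssim s^{2a}L(s)^\eta\abs F .
\]
As $a(2-p)=2(p-1)$, this says that $(s^{-2}\abs F)^{p-1}\lesssim L(s)^\eta$.

If $(2s)^{1/k}<\abs{z_j}<1$ for $2\le j\le k$ and $\frac12<\abs{z_j}<1$ for $j>k$, then the $z_1$-section of $F$ is an annulus of area $3\pi s^2\abs{z_2\cdots z_k}^{-2}$. Integration gives $\abs F\gtrsim s^2L(s)^{k-1}$. Letting $s\to0$, we conclude that $\eta\ge(k-1)(p-1)$, contrary to the hypothesis. \qed

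\section{Remarks on the optimal exponent}\label{sec-rem}

The last section of \cite{CH25} asks how the endpoint behavior depends on $B$, and whether weak type $(q_*,q_*)$ can fail in $\cx^2$. Theorem~\ref{thm-poly} settles the restricted type and weak type questions as well.

First note that $1\le m_0\le n-1$. If $\alpha_j=a$, then some element of $\alpha+\Z^{1\times n}A$ has $j$-th entry $0$, because the $j$-th column of $A$ has greatest common divisor $1$. Its other entries can be made nonnegative, because $d\,\Z^{1\times n}\subset\Z^{1\times n}A$. Hence $m_0\geq1$. If $m_0=n$, then $\alpha=a\one$ and $0\in\Lambda$. This is impossible, since $\alpha A^{-1}=\frac a{a+1}\one$ is not an integer vector.

\begin{prop}\label{prop-sharp}
Theorem~\ref{thm-main} remains true with $m_0$ in place of $m$.
\end{prop}

\begin{proof}
Let $p=p_*$. We split the kernel by residue classes, in the manner of \cite{EM17}. Put $x_j=z_j\ol{\zeta_j}$ and expand $K$ in powers of $x$. The sum $\sum_{\tau\in\Gamma}\tau^{\alpha-\gamma}$ equals $d$ if $\alpha-\gamma\in\Z^{1\times n}A$, and $0$ otherwise. So the right side of \eqref{eq-bell} is $d\pi^{-n}\sum_{\gamma\in\Lambda}\prod_j(\gamma_j+1)x_j^{\gamma_j}$. The set $\Lambda$ is the disjoint union of the sets $\gamma+d\,\Z_{\geq0}^n$ with $\gamma$ in $S=\Lambda\cap[0,d)^n$. For an integer $0\le b<d$ and $x\in\D$,
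\[
\Big|\sum_{\ell\geq0}(b+1+d\ell)\,x^{b+d\ell}\Big|=\abs x^b\,\frac{\abs{b+1+(d-b-1)x^d}}{\abs{1-x^d}^2}\le\abs x^b\sum_{\omega^d=1}\abs{1-\omega x}^{-2},
\]
where we used $d/(1-x^d)=\sum_{\omega^d=1}(1-\omega x)^{-1}$ and the Cauchy--Schwarz inequality. Therefore
\[
\rho(z)\rho(\zeta)\abs{K_\Uu(\phi(z),\phi(\zeta))}\lesssim\sum_{\gamma\in S}\sum_\omega\rho_\gamma(\zeta)\abs{K(\omega z,\zeta)},
\]
with $\omega$ now running over the $n$-tuples of $d$-th roots of unity. As in Section~\ref{sec-cover}, the left side of \eqref{eq-main} is then $\lesssim\sum_{\gamma\in S}\norm{P^+f_\gamma}_p^p$, where $f_\gamma=\rho_{\alpha+\gamma}1_F$.

Fix $\gamma$, let $\alpha_j'=\max(\alpha_j-\gamma_j,0)$, and let $\eta=(m_0-1)(p_*-1)$. Then $f_\gamma\le\rho_{\alpha'}$. The entries of $\alpha'$ are at most $a$, and exactly $m_\gamma\le m_0$ of them equal $a$. Theorem~\ref{thm-poly} for $\alpha'$ (or, if $\alpha'=0$, the boundedness of $P^+$ and $f_\gamma^p\le f_\gamma$) gives
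\[
\norm{P^+f_\gamma}_p^p\lesssim\int_F\rho_{\alpha+\gamma+\alpha'}\,L(\rho_{\alpha'})^\eta\,dV\le\int_F\rho^2L(\rho)^\eta\,dV=\frac1d\int_EL(w)^\eta\,dV,
\]
because $\alpha'\le\alpha\le\gamma+\alpha'$ entrywise.
\end{proof}

By Theorem~\ref{thm-lower} and Proposition~\ref{prop-sharp}, the optimal power of the logarithm is $(m_0-1)(p_*-1)$. In particular, $P_\Uu$ is of restricted type $(p_*,p_*)$ if and only if $m_0=1$. The same condition characterizes weak type $(q_*,q_*)$. It is sufficient by the argument of Section~\ref{sec-dual}. It is necessary because weak type gives $\abs{\langle P_\Uu1_E,f\rangle}\le\int_E\abs{P_\Uu f}\,dV\lesssim\abs E^{1/p_*}\norm f_{q_*}$, which is restricted type $(p_*,p_*)$. Since $m_0\le n-1$, both estimates hold on every nontrivial monomial polyhedron in $\cx^2$.

\end{document}
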